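\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\title{Which superconformal manifolds are projectivized cotangent bundles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projectivized cotangent bundle $PT^*M$ of a $(1|n)$-dimensional complex supermanifold is an $N$-superconformal manifold with $N=2n$. Dolgikh, Rosly and Schwarz proved that every untwisted $N=2$ superconformal manifold arises in this way. We determine the compact manifolds that arise for every even $N$. For $N\geq 6$ all untwisted manifolds do, in every genus and with arbitrary Grassmann parameters, and each comes from infinitely many $M$. The case $N=4$ is exceptional. Here $M$ exists if and only if a certain complex modulus is an integer and an associated orthogonal bundle has a Lagrangian subbundle of the degree and type prescribed by this integer.
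\end{abstract}

{\bf Introduction.}

An $N$-superconformal manifold is a complex contact manifold of dimension $(1|N)$. The basic examples of contact manifolds are projectivized cotangent bundles, so one has a map $M\mapsto PT^*M$ from the moduli space $M^{1|n}$ of compact $(1|n)$-dimensional supermanifolds to the moduli space $M_{2n}$ of $2n$-superconformal manifolds. For $n=1$ its image consists of all untwisted manifolds [2]. Schwarz [1] based his treatment of $N=2$ superconformal and topological field theories on this theorem. He defined the map for all $n$ and called it an embedding, but identified the image only for $n=1$.

The case $n=1$ was developed further in [3]--[5]. The closest work on larger $n$ that we know is that of Ramos Castillo [6]. He describes the map in coordinates for all $n$ and constructs a duality for a special class of $(1|2)$-dimensional manifolds with trivial Berezinian. To our knowledge the image has not been determined for any $n\geq 2$. The proof for $n=1$ cannot be extended, because it rests on the isomorphism $W(1|1)\simeq K(1|2)$ between the algebra of all vector fields and the contact algebra. For $n\geq 2$ the subalgebra $W(1|n)\subset K(1|2n)$ has infinite codimension.

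We prove that the conclusion of [2] nevertheless holds for all compact manifolds with $n\geq 3$. It fails for $n=2$, and we find the condition that replaces it. For no $n\geq 2$ is the map injective. The proof for $n\geq 3$ gives more: the fibration $X\to M$ of a given superconformal manifold $X$ can be prescribed to any finite order at finitely many points.

Several ingredients come from elsewhere. The plan of finding an unobstructed reduction of structure and then deforming it follows Drinfeld and Simpson [7]. They use the compactness of flag varieties, which has no analog here. The existence of Lagrangian subbundles in orthogonal bundles is known; see [8]. The special role of $N=4$ reflects the fact that the contact algebra of the $(1|4)$-dimensional supercircle differs from its commutant [9]. The classification in Theorem 3a) is an elementary application of the methods of [10], and we do not claim it as new. A one-parameter family of $(1|4)$-dimensional supermanifolds of genus zero appears already in [11].

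{\bf Superconformal manifolds and Legendre fibrations.}

All supermanifolds below are complex analytic and connected. Let $\Lambda$ be a finite-dimensional local supercommutative $\C$-algebra with maximal ideal $\fn$, for example a Grassmann algebra. A manifold $X$ {\it over} $\Lambda$ has transition functions with coefficients in $\Lambda$; its maps and vector fields are $\Lambda$-linear. Such manifolds are the $\Lambda$-points of the moduli spaces of [1]. We write $X_0$ for the reduction modulo $\fn$ and call $X$ a deformation of $X_0$. If $\Lambda$ is not mentioned, then $\Lambda=\C$.

A $2n$-superconformal manifold $X$ carries a distribution $\cD$ that is spanned, in suitable charts $(z,\theta_1,\dots,\theta_n,\rho_1,\dots,\rho_n)$, by
\begin{equation}
D_i=\partial_{\theta_i}+\rho_i\partial_z,\qquad \bar D_i=\partial_{\rho_i}+\theta_i\partial_z .
\end{equation}
A constant linear change of the odd coordinates gives the covariant derivatives of [1].

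Let $C$ be the underlying curve, which we assume compact of genus $g$. Let $K$ be its canonical bundle and $J\subset\cO_X$ the ideal generated by odd functions. The bracket $\cD\times\cD\to TX/\cD$ is non-degenerate. Restricting it to $C$ and inverting it, we get a symmetric $K$-valued form on the rank $2n$ bundle $V=J/J^2$. Up to a constant factor, its only non-zero values on the generators are $(\theta_i,\rho_i)=dz$.

The Lagrangian (that is, $n$-dimensional isotropic) subspaces of a fiber of $V$ form two connected families. These families define a double covering of $C$. We call $X$ {\it untwisted} if the covering is trivial; for $n=1$ this is the notion used in [1]. An {\it orientation} is a choice of one sheet. Subspaces in the chosen family are called positive, and the others negative. A chart is positive if the $\theta_i$ span a positive subspace. For a manifold over $\Lambda$ all these notions refer to $X_0$.

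A {\it Legendre fibration} is a subbundle $F\subset\cD$ of rank $(0|n)$ that is closed under the bracket. The vertical distribution of $PT^*M\to M$ is an example. As in ordinary contact geometry, there is a converse.

{\bf Lemma 1.} {\it Let $F$ be a Legendre fibration of a manifold $X$ over $\Lambda$. The functions annihilated by $F$ define a $(1|n)$-dimensional manifold $M$, and $X\simeq PT^*M$. Any local coordinates $(x,\theta)$ on $M$ determine a chart (1) in which $F$ is spanned by the $\bar D_i$ and}
\begin{equation}
x=z+s,\qquad s=\sum\theta_i\rho_i .
\end{equation}

Proof. By the Frobenius theorem there are coordinates $(x,\theta,\eta)$ in which $F$ is spanned by the $\partial_{\eta_i}$. Hence $M$ is a manifold, and $(x,\theta)$ can be any coordinates on it. The distribution $\cD$ is spanned by $F$ and by fields $\partial_{\theta_i}+2\rho_i\partial_x$, where the odd functions $\rho_i$ are uniquely determined. Non-degeneracy of the bracket means that the matrix $\partial\rho_i/\partial\eta_j$ is invertible. So $(x,\theta,\rho)$ are coordinates, and the map $X\to PT^*M$ defined by the hyperplanes $\cD/F$ is a contact isomorphism. The substitution (2) turns $\partial_{\theta_i}+2\rho_i\partial_x$ and $\partial_{\rho_i}$ into the fields (1). $\square$

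We call such charts {\it adapted} to $F$. If $(\tilde x,\tilde\theta)$ are other coordinates on $M$, the corresponding $\tilde\rho_j$ are found from
\begin{equation}
D_i\tilde x=2\sum_j(D_i\tilde\theta_j)\tilde\rho_j .
\end{equation}
The odd coordinates of $M$ span a Lagrangian subbundle $E\subset V$. It is the conormal bundle of $C$ in $M$, so $\deg E$ is an invariant of $M$. In particular $PT^*M$ is untwisted; we orient it so that $E$ is positive. A Legendre fibration of an oriented manifold is called positive if its bundle $E$ is positive.

Let $\cG$ be the sheaf on $C$ of superconformal automorphisms of $\cO_X$ that induce the identity on $C$ and preserve the orientation. It acts on vector fields and on fibrations by conjugation. For $p\in C$ let $\mathfrak m_p$ be the maximal ideal of $\cO_{X,p}$, and let $\cG^{(r)}_p\subset\cG_p$ consist of the germs that act trivially on $\cO_{X,p}/\mathfrak m_p^r$. Two germs of fibrations {\it agree to order} $r$ if they lie in one orbit of $\cG_p^{(r)}$. We always take $r\geq 2$.

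{\bf Formulation of the results.}

{\bf Theorem 1.} {\it Let $X$ be a compact oriented $2n$-superconformal manifold, $n\geq 3$. Given $r$ and germs of positive Legendre fibrations at finitely many distinct points, there is a global Legendre fibration of $X$ that agrees with each germ to order $r$.}

{\bf Theorem 2.} {\it Let $n\geq 3$. A compact $2n$-superconformal manifold over $\Lambda$ is isomorphic to some $PT^*M$ if and only if it is untwisted. In that case there are infinitely many non-isomorphic $M$. More precisely, every compact untwisted $X_0$ over $\C$ has Legendre fibrations $F$, with $e=\deg E$ arbitrarily negative, such that}

{\it a) $F$ extends to every deformation of $X_0$ over every $\Lambda$;}

{\it b) the deformations of $F$ inside $X_0$ are unobstructed and depend on $(\delta|\delta)$ parameters, where}
\begin{equation}
\delta=2^{n-1}\big((n-3)2^n+n+3\big)(g-1)-2^{n-2}(n-1)e .
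\end{equation}

{\bf Theorem 3.} {\it A compact oriented $N=4$ superconformal manifold $X$ has an invariant $c(X)\in\C$, which changes sign with the orientation and has the following properties.}

{\it a) $X$ is determined by $C$, the oriented orthogonal bundle $V$ and $c(X)$. All such triples occur.}

{\it b) A Lagrangian subbundle $E\subset V$ comes from a Legendre fibration if and only if}
\begin{equation}
\deg E=g-1\mp c(X),
\end{equation}
{\it with the upper sign for positive $E$ and the lower sign for negative $E$. The fibration is then unique up to an automorphism of $X$. Thus $X$ is a projectivized cotangent bundle if and only if $V$ has a Lagrangian subbundle satisfying (5).}

{\it c) The invariant extends to manifolds over $\Lambda$, with values in the even part of $\Lambda$, and $c(PT^*M)=g-1-\deg E$ is always an integer. Conversely, $X$ over $\Lambda$ is a projectivized cotangent bundle if (5) holds for some Lagrangian $E$ with $H^0(E)=H^0(\wedge^2E)=0$.}

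The criterion for $N=4$ is therefore complete over $\C$. Over a general $\Lambda$ we prove the sufficiency of (5) only under the stated vanishing condition.

{\bf Contact vector fields.}

Let $\fk$ be the sheaf of vector fields, of both parities, that preserve $\cD$. Such a field is determined by its image in $TX/\cD$, its Hamiltonian. In a chart the field with Hamiltonian $H$ is
\begin{equation}
\xi_H=H\partial_z+\frac{(-1)^{|H|}}2\sum_i\big((D_iH)\bar D_i+(\bar D_iH)D_i\big).
\end{equation}
We identify fields with their Hamiltonians. If $H$ is even, and $H$ and $G$ are homogeneous of degrees $k$ and $l$ in the odd coordinates, then (6) gives
\begin{equation}
[H,G]=\frac12\sum_i(\partial_{\theta_i}H\,\partial_{\rho_i}G+\partial_{\rho_i}H\,\partial_{\theta_i}G)+\Big(1-\frac k2\Big)HG'-\Big(1-\frac l2\Big)H'G,
\end{equation}
where the prime denotes $\partial_z$. Also $\xi_Hz=(1-k/2)H$.

Let $\fk^k$ consist of the fields with $H\in J^k$. Then
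$$\fk^k/\fk^{k+1}=A_k:=\wedge^kV\otimes K^{-1}.$$
For even $k\geq 4$ let $\fu^k$ be the even part of $\fk^k$. By (7), $[\fu^k,\fu^l]\subset\fu^{k+l-2}$. Fields in $\fu^4$ map $J^m$ into $J^{m+2}$, so their exponential series and Campbell--Hausdorff series are finite. We obtain normal subgroups $U^k=\exp\fu^k$ of $\cG$. The quotient $U^k/U^{k+2}=A_k$ is central in $U^4/U^{k+2}$.

There is an exact sequence of sheaves
\begin{equation}
1\to U^4\to\cG\to SO(V)\to 1 .
\end{equation}
Indeed, an element of the kernel is unipotent. Its logarithm is a contact field sending $z$ into $J^2$ and the odd coordinates into $J^3$, and by (6) such a field lies in $\fu^4$. For surjectivity, consider the Hamiltonians that are quadratic in the odd coordinates. Their fields annihilate $z$, so they can be exponentiated as matrices depending on $z$. They induce all local sections of $so(V)$. Thus {\it every germ of $SO(V)$ has a lift to $\cG$ that fixes $z$.}

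For a Legendre fibration $F$, let $\fw=\fw(F)\subset\fk$ consist of the fields that preserve $F$. In an adapted chart, (6) shows that $H\in\fw$ if and only if $\bar D_i\bar D_jH=0$ for all $i,j$, that is,
\begin{equation}
H=a(x,\theta)+\sum_i b_i(x,\theta)\rho_i .
\end{equation}
These are the lifts of the vector fields on $M$. The image of $\fw\cap\fk^k$ in $A_k$ is the subbundle
$$W_k=(\wedge^{k-1}E\wedge V)\otimes K^{-1}\quad(k\geq1),\qquad W_0=A_0 .$$

{\bf Lemma 2.} {\it Every germ of a positive Lagrangian subbundle comes from a germ of a Legendre fibration $F$, which is unique up to the action of $U^4$. The stabilizer of $F$ in $U^k$ is $\exp(\fw\cap\fu^k)$.}

Proof. Existence follows from (8). Given two fibrations with the same $E$, choose adapted charts that induce the same coordinate on $C$ and the same frame $\theta_i$ of $E$. The classes of the $\rho_i$ in $V$ then differ by $\sum_jb_{ij}\theta_j$, with $b$ antisymmetric. By (3), replacing $x$ by $x+\sum b_{ij}(x)\theta_i\theta_j$ in one chart removes this difference. The map identifying the two charts now lies in $U^4$.

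If $e^\xi\in U^k$ preserves $F$, then so does $e^{t\xi}$ for all integers $t$. This is a polynomial condition on $t$, so it holds for all $t$, and $\xi\in\fw$. $\square$

A field is {\it meromorphic} if the coefficients of its Hamiltonian are meromorphic functions of $z$. We need three remarks on germs at a point $p$, taken in a chart with $z(p)=0$.

(i) An even Hamiltonian in $J^2$ that is divisible by $z^{r+1}$ generates a flow in $\cG^{(r)}_p$. This follows from (6).

(ii) Fix a meromorphic germ $\eta$ and an integer $m$. If $r$ is large, then for all $\varphi\in\cG_p^{(r)}$ the Hamiltonian $\Ad_\varphi\eta-\eta$ is holomorphic and divisible by $z^m$. Indeed, $\varphi$ changes the coordinates by nilpotent terms divisible by $z^{r-2n}$, and the Taylor expansion in these terms is finite.

(iii) Fix a meromorphic germ $\eta$ of $\fu^4$. If $r$ is large, then $e^{t\eta}\varphi e^{-t\eta}$ is holomorphic for all $t\in\C$ and all $\varphi\in\cG_p^{(r)}$. To see this, write it as $e^{t\eta}e^{-t\Ad_\varphi\eta}\varphi$. Every term in the finite Campbell--Hausdorff series of the first two factors contains $\Ad_\varphi\eta-\eta$, so (ii) applies.

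The next lemma is where $n\geq 3$ is essential.

{\bf Lemma 3.} {\it Let $n\geq 3$, $q\in C$, and $k=0$ or $3$. Modulo holomorphic germs, the meromorphic germs of $\fk^k$ at $q$ are spanned by those of the sheaves $\fw(F)\cap\fk^k$, where $F$ runs over the germs of positive Legendre fibrations at $q$.}

Proof. Let $Z$ be the span in question, with the holomorphic germs of $\fk^k$ included. It is invariant under $\cG_q$. Fix a positive chart centered at $q$. By (7), a holomorphic quadratic Hamiltonian acts linearly over functions of $z$. It therefore acts on the finite-dimensional spaces of principal parts of bounded order. Since its flow preserves $Z$, its bracket preserves $Z$ as well.

Let $Z_0$ be the space of polynomials $\omega(\theta,\rho)$ such that $f(z)\omega\in Z$ for all meromorphic $f$. It is an $SO(2n)$-module. It contains $\theta_1\cdots\theta_n$ and $\theta_1\cdots\theta_n\rho_1$, because these monomials are annihilated by multiplication by $s$, so that $f(z)\omega=f(x)\omega$ has the form (9). If $\omega$ has degree $l$ and $R$ is a quadratic monomial, then (7) gives
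\begin{equation}
[zR,f\omega]-[R,zf\omega]=\Big(\frac l2-1\Big)fR\omega .
\end{equation}
For $l\geq3$ the coefficient is not zero, so $\omega\in Z_0$ implies $R\omega\in Z_0$. Hence $Z_0$ contains $\theta_1\cdots\theta_n\rho_1\cdots\rho_j$ for every $j$. The module $\wedge^l\C^{2n}$ is irreducible for $l\neq n$. Therefore $Z$ contains all meromorphic germs of $\fk^{n+1}$.

For $k\leq l\leq n$, consider the monomials $\omega$ of degree $l$ that contain at most one $\rho_i$. The Hamiltonians $f(x)\omega$ lie in $Z$ and have leading terms $f(z)\omega$. These monomials generate the module $\wedge^l\C^{2n}$. For $l<n$ this follows from irreducibility. For $l=n$ the two irreducible summands are generated by $\theta_1\cdots\theta_n$ and $\theta_1\cdots\theta_{n-1}\rho_n$. Descending induction on $l$ completes the proof. $\square$

We will describe cohomology by principal parts. Let $\fs$ be either $\fk$, or a subsheaf of $\fu^4$ obtained by requiring divisibility by given powers of $z$ in charts at finitely many points. It has a finite filtration whose quotients are vector bundles. For a non-empty finite set $Q$, let $\fs(*Q)$ be the sheaf of sections with arbitrary poles on $Q$. Then $H^1(\fs(*Q))=0$, since this holds for vector bundles. So the finite-dimensional space $H^1(\fs)$ is the space of meromorphic germs at the points of $Q$, modulo holomorphic germs and global sections of $\fs(*Q)$.

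{\bf Lemma 4.} {\it Let $n\geq3$. Outside any given finite set there are distinct points $q_1,\dots,q_l$, germs of positive Legendre fibrations $F_\nu$ at $q_\nu$, and meromorphic germs $\eta_\nu$ of $\fs\cap\fw(F_\nu)$ whose classes span $H^1(\fs)$.}

Proof. Suppose that the classes chosen so far span a proper subspace. Take a new point near which $\fs$ equals $\fk$ or $\fu^4$. The meromorphic germs at this point span $H^1(\fs)$. By Lemma 3, one of the required form has its class outside the subspace. Here we use that $\fu^4$ is the even part of $\fk^3$. $\square$

{\bf Existence of Legendre fibrations for $N\geq 6$.}

In this section we prove Theorem 1. Let $\cL$ be the sheaf of positive Legendre fibrations. For even $k\geq2$ let $\cL_k$ be the quotient sheaf $\cL/U^{k+2}$, so that $\cL_{2n}=\cL$. By Lemma 2, $\cL_2$ is the sheaf of positive Lagrangian subbundles. For $k\geq 4$ the sheaf $A_k$ acts on $\cL_k$, and the local lifts to $\cL_k$ of a section of $\cL_{k-2}$ form a torsor under $A_k/W_k$.

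A {\it condition} $\tau$ consists of a finite set $P$, germs $F_p\in\cL_p$ and orders $r_p$ for $p\in P$. A germ of $\cL_k$ at $p\in P$ satisfies $\tau$ if it is the class of $\varphi F_p$ for some $\varphi\in\cG_p^{(r_p)}$. We write $\tau'\geq\tau$ if $\tau'$ is obtained from $\tau$ by adding points and raising orders. We prove by induction on $k$ that {\it every condition is satisfied by a global section of $\cL_k$.}

Let $k=2$. Regard $V$ as a quadratic space over the field of meromorphic functions on $C$. By Tsen's theorem every quadratic form in at least three variables over this field is isotropic, so we can split off $n-1$ hyperbolic planes. At a general point, the two isotropic lines of the remaining plane correspond to the two families of Lagrangian subspaces. Since $X$ is untwisted, this plane is hyperbolic too. We get a meromorphic hyperbolic frame $e_i,f_i$ in which the $e_i$ span a positive subspace.

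After a general constant rotation of the frame, the bundle $E_p$ of each $F_p$ is generically transversal to the span of the $f_i$. It is then spanned by $e_i+\sum_j b^p_{ij}f_j$, where $b^p$ is an antisymmetric matrix of meromorphic germs. By the Riemann--Roch theorem there is a global meromorphic antisymmetric matrix $b$ such that each $b-b^p$ vanishes at $p$ to as high an order as we wish. The sections $e_i+\sum_j b_{ij}f_j$ span a Lagrangian subbundle $E$ outside a finite set, and $E$ extends to the whole curve. Near $p$ we have $E=e^\beta E_p$, where $\beta\in so(V)$ is given by $b-b^p$ and vanishes to high order. Lift $\beta$ to a quadratic Hamiltonian. By (i), $E$ satisfies $\tau$.

Now let $k\geq 4$, assume the assertion for $k-2$, and fix $\tau$. The difficulty is that $W_k=0$ for $k>n+1$. The obstruction to lifting then lies in a space that no choice of $E$ can make vanish. We show instead that the obstruction takes every value, including zero, as the section to be lifted varies.

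Put
$$\Delta=\sum_{p\in P}(r_p+1)p,\qquad B=H^1(A_k(-\Delta)).$$
For a meromorphic germ $a$ of $A_k$, let $[a]\in B$ be the class of its principal part with respect to $A_k(-\Delta)$.

Let $\tau'\geq\tau$ be a condition with set of points $P'$. A {\it singular solution} of $\tau'$ consists of a finite set $S\supset P'$, a section $y$ of $\cL_k$ over $C\setminus S$, and representations
\begin{equation}
y=e^{a_p}y_p,\qquad p\in S,
\end{equation}
in punctured neighborhoods. Here $a_p$ is a meromorphic germ of $A_k$, and $y_p$ is a germ of $\cL_k$ at $p$ that satisfies $\tau'$ if $p\in P'$. We may always enlarge $S$, with $a_p=0$ at the new points. The {\it class} of a singular solution is $\sum[a_p]\in B$. Let $\Omega(\tau')\subset B$ be the set of these classes. Strengthening $\tau'$ can only make this set smaller.

{\it It suffices to prove that $0\in\Omega(\tau)$.} If a singular solution has class zero, there is a meromorphic section $a$ of $A_k$, holomorphic outside $S$, such that each $a_p-a$ is a holomorphic germ of $A_k(-\Delta)$. Then $e^{-a}y$ extends to a global section of $\cL_k$, which satisfies $\tau$ by (i).

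{\it The set $\Omega(\tau')$ is never empty.} By induction some global section of $\cL_{k-2}$ satisfies $\tau'$. Its lifts form a torsor under the vector bundle $A_k/W_k$. This torsor has a section $y$ with a pole at a single point $q\notin P'$. Thus $y$ has the form (11) at $q$. At $p\in P'$ it has the form (11) with $a_p$ holomorphic.

{\bf Lemma 5.} {\it For every $\tau'\geq\tau$ there are a condition $\tau''\geq\tau'$ and a non-empty Zariski open set $\Sigma\subset B$ such that}
$$\Omega(\tau'')+\Sigma\subset\Omega(\tau').$$

Proof. Let $\Delta'\geq\Delta$ be the divisor associated with $\tau'$. Strengthening $\tau'$, we may assume that $H^0(A_m(-\Delta'))=0$ for all $m$. Fix a chart at each $p\in P'$, and let $\fs\subset\fu^4$ consist of the Hamiltonians divisible by $z^{r'_p+1}$ at these points. By (7) it is a sheaf of Lie algebras. The quotients of its filtration are the bundles $A_m(-\Delta')$, $m=4,6,\dots,2n$.

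Choose $q_\nu\notin P'$, $F_\nu$ and $\eta_\nu$ ($1\leq\nu\leq l$) by Lemma 4. Choose one more point $q_0\notin P'$, and put $Q=\{q_0,\dots,q_l\}$. Let $\fa$ be the direct sum over $q\in Q$ of the Lie algebras of meromorphic germs of $\fu^4$ at $q$. It contains the subalgebra $\fa_+$ of holomorphic germs and the subalgebra $\fa_-=H^0(\fs(*Q))$. For each $m$ choose a space $\fz_m$ of meromorphic germs of $\fu^m$ at $q_0$ that maps isomorphically onto $H^1(A_m(-\Delta'))$. Put $\fz=\bigoplus\fz_m$. Then
\begin{equation}
\fa=\fa_+\oplus\fa_-\oplus\fz ,
\end{equation}
and the three projections preserve the filtration. It is enough to check this on the graded quotients. Those of $\fa_-$ are $H^0(A_m(-\Delta')(*Q))$, because $H^1$ vanishes when poles on $Q$ are allowed. So the check reduces to the definition of $\fz_m$ and the vanishing of $H^0(A_m(-\Delta'))$. In particular $\fz\simeq H^1(\fs)$.

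For $t\in\C^l$ put $h(t)=\exp\sum t_\nu\eta_\nu\in\exp\fa$. We can write
\begin{equation}
h(t)=e^{\alpha(t)}e^{\beta(t)}e^{-\zeta(t)},\qquad \alpha(t)\in\fa_+,\quad\beta(t)\in\fa_-,\quad\zeta(t)\in\fz,
\end{equation}
with $\alpha,\beta,\zeta$ polynomial in $t$ and vanishing at $t=0$. Indeed, the logarithm of (13) reads $\sum t_\nu\eta_\nu=\alpha+\beta-\zeta+(\hbox{brackets})$. We solve this equation by iteration, using (12). The iteration terminates because brackets raise the filtration.

The linear part of $\zeta(t)$ is minus the class of $\sum t_\nu\eta_\nu$ in $H^1(\fs)$. So the polynomial map $\zeta:\C^l\to\fz$ is a submersion at $0$. Its image contains a neighborhood of $0$, and is constructible by Chevalley's theorem. The intersection of the image with $\fz_k$ is therefore constructible and Zariski dense in $\fz_k$. Since $\fz_k\simeq H^1(A_k(-\Delta'))$ maps onto $B$, the set
$$\{[\zeta(t)]:\ \zeta(t)\in\fz_k\}\subset B$$
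contains a non-empty Zariski open set $\Sigma$.

Define $\tau''$ by adding to $\tau'$ the germs $F_\nu$ at the points $q_\nu$, $\nu\geq 1$, with orders so large that (iii) holds for $\eta_\nu$. These orders do not depend on $t$. Take a singular solution (11) of $\tau''$ with $S\supset Q$, and take any $t$ with $\zeta=\zeta(t)\in\fz_k$. The automorphism $\gamma=e^{\beta(t)}$ is a section of $U^4$ over $C\setminus Q$. We claim that $\gamma y$ is a singular solution of $\tau'$. Recall that the actions of $U^4$ and $A_k$ on $\cL_k$ commute. There are three kinds of points to examine.

At $p\in S\setminus Q$ we have $\gamma y=e^{a_p}(\gamma y_p)$. If $p\in P'$, then $\gamma\in\cG_p^{(r'_p)}$ by (i), so $\gamma y_p$ satisfies $\tau'$.

At $q_0$, equation (13) gives $\gamma=e^{-\alpha}e^\zeta$. Hence $\gamma y=e^{a_{q_0}+\zeta}(e^{-\alpha}y_{q_0})$, and $\alpha$ is holomorphic.

At $q_\nu$ with $\nu\geq1$ we have $\gamma=e^{-\alpha}h$, where $h=e^{t_\nu\eta_\nu}$. The germ $y_{q_\nu}$ is the class of $\varphi F_\nu$, with $\varphi$ as in (iii). Since $hF_\nu=F_\nu$ in the punctured neighborhood, we have in $\cL_k$
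$$\gamma y=e^{a_{q_\nu}}\big(e^{-\alpha}(h\varphi h^{-1})F_\nu\big).$$
The expression in parentheses is holomorphic at $q_\nu$ by (iii).

So $\gamma y$ is a singular solution of $\tau'$, and its class exceeds that of $y$ by $[\zeta]$. $\square$

Applying Lemma 5 twice, we find a condition $\tau_2$ and non-empty Zariski open sets $\Sigma_1,\Sigma_2$ with
$$\Omega(\tau_2)+\Sigma_2+\Sigma_1\subset\Omega(\tau).$$
For every $b\in B$ the open sets $\Sigma_1$ and $b-\Sigma_2$ intersect, so $\Sigma_1+\Sigma_2=B$. Since $\Omega(\tau_2)$ is not empty, $\Omega(\tau)=B$. This completes the induction and proves Theorem 1.

{\bf Deformations and moduli spaces.}

We now prove Theorem 2. We have seen that $PT^*M$ is untwisted. By Lemma 1 it remains to construct fibrations with properties a) and b) and with $\deg E$ arbitrarily negative.

Orient $X_0$ and apply Lemma 4 to $\fs=\fk$. By Theorem 1 there is a global $F$ that agrees with each $F_\nu$ to high order, say $F=\varphi_\nu F_\nu$ near $q_\nu$. The germ $\Ad_{\varphi_\nu}\eta_\nu$ preserves $F$, and by (ii) it has the same principal part as $\eta_\nu$. Hence $H^1(\fw)\to H^1(\fk)$ is onto, where $\fw=\fw(F)$. As $H^2(\fw)=0$, this means that
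\begin{equation}
H^1(\fk/\fw)=0 .
\end{equation}

We can control the degree at the same time. Fix a Lagrangian subbundle $E'$ whose fibers are transversal to general positive subspaces. It exists by the case $k=2$ above, applied to the appropriate orientation. Require in addition that $E$ be transversal to $E'$ at one point and not transversal at $m$ other points. The determinant of $E\to V/E'$ is then non-zero and has at least $m$ zeros. So $\deg E\leq\deg(V/E')-m$, where $m$ is arbitrary.

To prove a), cover $C$ by a small disk $C_0$ and the complement $C_1$ of its center, and put $C_{01}=C_0\cap C_1$. These sets are Stein, so $\fk$ and $\fw$ have no higher cohomology on them. Thus (14) gives
\begin{equation}
\fk(C_{01})=\fk(C_0)+\fw(C_{01})+\fk(C_1).
\end{equation}
For the same reason, a deformation $X$ of $X_0$ is trivial over $C_0$ and over $C_1$. It is obtained by gluing the two trivial deformations with an automorphism $e^\xi$, where $\xi$ is an even element of $\fk(C_{01})\otimes\fn$. We can factor
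\begin{equation}
e^\xi=e^{\xi_0}e^\eta e^{\xi_1},\qquad \xi_i\in\fk(C_i)\otimes\fn,\quad \eta\in\fw(C_{01})\otimes\fn .
\end{equation}
Indeed, if (16) holds modulo $\fn^j$, decomposing the error by (15) makes it hold modulo $\fn^{j+1}$. After a change of trivializations, $X$ is glued by $e^\eta$, which preserves $F$. So $F$ extends to $X$.

For b), let $I\subset\fn$ be an ideal with $\fn I=0$. By Lemma 1, a deformation of $F$ over $\Lambda/I$ is locally the image of $F$ under the exponential of a contact field. Hence it extends locally to $\Lambda$. By the same lemma, the extensions form a torsor under the even part of $(\fk/\fw)\otimes I$. By (14) there is no obstruction, and the tangent space is $H^0(\fk/\fw)$.

Since $V/E=E^*\otimes K$, the sheaf $\fk/\fw$ has a filtration with quotients
$$\wedge^aE\otimes\wedge^b(E^*\otimes K)\otimes K^{-1},\qquad 0\leq a\leq n,\quad 2\leq b\leq n .$$
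Such a quotient has parity $a+b$ and Euler characteristic
$$\binom na\binom nb\Big(\frac{(a-b)e}{n}+(2b-3)(g-1)\Big).$$
The sum over all $a$ of either parity is $2^{n-1}\binom nb\big((\frac12-\frac bn)e+(2b-3)(g-1)\big)$. Summing over $b\geq2$ gives (4). Theorem 2 is proved.

{\bf The case $N=4$.}

Let $n=2$, and put $v=\theta_1\rho_1\theta_2\rho_2=s^2/2$ in a positive chart. Call a homomorphism $\pi:\cO_C\to\cO_X$, defined over an open set, a {\it superconformal projection} if locally $\pi(f)=f(z)$ for some superconformal chart. The transformation
$$(z,\theta,\rho)\mapsto\big(f(z),\sqrt{f'(z)}\,\theta,\sqrt{f'(z)}\,\rho\big)$$
is superconformal, and so is the exchange of $\theta_1$ and $\rho_1$. Both preserve the projection. We can therefore take the chart positive and prescribe the restriction of $z$ to $C$. It follows that $\cG$ is locally transitive on superconformal projections. By the remark after (8), so is $U^4$.

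The field with Hamiltonian $-w(z)v$ sends $z$ to $w(z)v$. Hence $U^4$ acts freely, and any two projections are related by
$$\tilde\pi(f)=\pi(f)+wf'v .$$
We then write $\tilde\pi-\pi=w\,dz$. A change of positive chart multiplies $v$ by $(d\tilde z/dz)^2$, so this $1$-form is well defined. It changes sign with the orientation. In this way $U^4$ is identified with $K$, and the superconformal projections form a $K$-torsor.

Normalize the isomorphism $\int:H^1(K)\to\C$ so that $\int[d\log(\epsilon_j/\epsilon_i)]$ is the degree of a line bundle with local frames $\epsilon_i$. Choose local superconformal projections $\pi_i$ and define
\begin{equation}
c(X)=-\frac12\int[\pi_j-\pi_i].
\end{equation}

Let us prove Theorem 3a). By the above, every local isomorphism of pairs $(C,V)$ lifts uniquely to a superconformal map respecting given projections. So the transition functions of any $(C,V)$ define a manifold with $c=0$. Regluing it by cocycles in $U^4=K$ produces every value of $c$. If two manifolds have the same $(C,V)$, the local isomorphisms between them that induce the identity on $(C,V)$ form a $K$-torsor. Its class is the difference of the classes in (17). It has a global section when the two values of $c$ are equal.

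To prove b), we compare the projections defined by two charts adapted to the same positive fibration. Coordinates $(x,\theta)$ on $M$ determine a projection $\pi$ by (2). They also determine a frame $\epsilon=(\theta_1\wedge\theta_2)^{\otimes 2}\otimes\partial_x$ of the line bundle $(\wedge^2E)^{\otimes2}\otimes K^{-1}$ on $C$. We claim that
\begin{equation}
\tilde\pi-\pi=d\log(\tilde\epsilon/\epsilon).
\end{equation}
Both sides are additive under composition, so it suffices to check three kinds of changes that generate all the others. By (3), the even field $Y=\sum\theta_iD_i=\sum\theta_i\partial_{\theta_i}+2s\partial_x$ satisfies $Y\tilde x=2\sum(Y\tilde\theta_j)\tilde\rho_j$.

1) Let $\tilde x=f(x)$ and $\tilde\theta=\theta$. Then $\tilde s=f'(x)s$, and
$$\tilde z=f(x)-f'(x)s=f(z)-f''v .$$
So $\tilde\pi-\pi=-d\log f'$.

2) Let $\tilde x=x$ and $\tilde\theta=A(x)\theta$. Then
$$s=\tilde s+2s\sum_j(A'A^{-1}\tilde\theta)_j\tilde\rho_j=\tilde s+2\operatorname{tr}(A'A^{-1})\,v .$$
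For the second equality, note that the first gives $s\equiv\tilde s$ modulo $J^4$, and hence $s\tilde\theta_i\tilde\rho_j=\delta_{ij}v$. So $\tilde\pi-\pi=2\,d\log\det A$.

3) Let $\tilde x=x+b(x)\theta_1\theta_2$ and $\tilde\theta=\theta$. Then $\tilde s=s+b\theta_1\theta_2$, so $\tilde z=z$ and $\tilde\pi=\pi$.

This proves (18).

Now let $E$ be any positive Lagrangian subbundle. Since $W_4=0$, Lemma 2 shows that the local fibrations with bundle $E$ form a torsor under $U^4=K$. Choose local sections $F_i$ of this torsor, and let $a_{ij}\in K$ be the element carrying $F_i$ to $F_j$. Choose a chart adapted to each $F_i$, with projection $\pi_i$ and frame $\epsilon_i$. The element $a_{ij}$ carries the $i$-th chart to a chart adapted to $F_j$, with projection $\pi_i+a_{ij}$ and the same frame $\epsilon_i$. By (18),
$$\pi_j-\pi_i=a_{ij}+d\log(\epsilon_j/\epsilon_i).$$
Therefore
\begin{equation}
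\int[a_{ij}]=2\big(g-1-\deg E-c(X)\big).
\end{equation}
The torsor has a global section exactly when this number vanishes. Any two global sections differ by a global section of $U^4$. Reversing the orientation gives the statement for negative $E$. This proves b).

For c), we use that a contact transformation preserving the orientation and multiplying the contact form by $G$ has Berezinian $G^{1-n}$. Indeed, in the frames $(\partial_z,D_i,\bar D_i)$ its Jacobian is block triangular. The diagonal blocks are $G$ and a conformally orthogonal matrix of determinant $G^n$. Hamiltonians are multiplied by $G$. So for $n=2$ the expression $H\,[dz|d\theta\,d\rho]$ is a well-defined section of the Berezinian, and the bracket becomes the Lie derivative.

For $H$ defined on a punctured disk, let $\Res H$ be the residue of the coefficient of $v$. Up to a constant it is the contour integral of this section of the Berezinian. By the Stokes formula (see [12]), it is independent of the coordinates and vanishes on brackets, and the residues of a section defined outside a finite subset of $C$ add up to zero. It also vanishes on $\fw$. To see this, compute it in the coordinates $(x,\theta,\rho)$: the substitution (2) has Berezinian $1$, and (9) has no term containing $\rho_1\rho_2$.

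Let $X$ over $\Lambda$ be glued by $e^\xi$ as in the preceding section, so that a function on $X$ is a pair $(f_0,f_1)$ with $f_0=e^\xi f_1$. Put
$$c(X)=c(X_0)+\tfrac12\Res\xi .$$
The map $e^\xi\mapsto\Res\xi$ is a homomorphism, since $\Res$ vanishes on brackets. It is zero on automorphisms that extend to $C_0$ or to $C_1$. So $c(X)$ does not depend on the trivializations. The same argument for a covering with two disks shows that it does not depend on the disk. If $X=PT^*M$, we can use trivializations of $M$. Then $\xi\in\fw\otimes\fn$, and $c(X)=c(X_0)=g-1-\deg E$.

Conversely, suppose that $E$ satisfies the hypotheses of c). We may assume that $E$ is positive. Since $c(X)$ is an integer, $\Res\xi=0$ and $c(X_0)=c(X)$. By b), $E$ comes from a fibration $F$ of $X_0$. The quotients of the filtration of $\fk/\fw$ are
$$A_2/W_2=K\otimes(\wedge^2E)^*,\qquad A_3/W_3=K\otimes E^*,\qquad A_4=K .$$
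By Serre duality the first two have no $H^1$. So (15) holds once we add the line spanned by $z^{-1}v$ to its right side. The argument for (16) now gives
$$e^\xi=e^{\xi_0}e^{\eta+\lambda z^{-1}v}e^{\xi_1},\qquad\lambda\in\fn .$$
Taking residues, we find $\lambda=\Res\xi=0$. Hence $F$ extends to $X$, and Theorem 3 is proved.

We end with an example. Let $V=K^{1/2}\otimes\C^4$. Its positive Lagrangian subbundles correspond to holomorphic maps $f:C\to\mathbb P^1$, with $E\simeq K^{1/2}\otimes f^*\cO(-1)^{\oplus2}$, and the same is true of the negative ones. By Theorem 3, the manifold with invariants $(C,V,c)$ is a projectivized cotangent bundle if and only if
$$\pm c=2m+1-g,$$
where $m\geq 0$ is the degree of some map $C\to\mathbb P^1$. In genus zero this says that $c$ is an odd integer. The standard $N=4$ supersphere has $c=0$, so it is not of the form $PT^*M$, whereas $PT^*\mathbb P^{1|2}$ has $c=1$.

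For large $m$ the maps of degree $m$ depend on $2m+1-g$ parameters. Two of them can give isomorphic manifolds $M$ only if they are related by an automorphism of $(C,V)$, and the dimension of this automorphism group does not depend on $m$. Thus the map $M^{1|2}\to M_4$ has infinite fibers in every genus, although it is not onto the untwisted part of $M_4$.

\vskip .1in
\centerline{{\bf References}}
\vskip .1in

1. Schwarz, A.: Superanalogs of symplectic and contact geometry and their applications to quantum field theory. arXiv:hep-th/9406120 (1994).

2. Dolgikh, S.N., Rosly, A.A., Schwarz, A.S.: Supermoduli spaces. Commun. Math. Phys. 135 (1990) 91.

3. Bergvelt, M.J., Rabin, J.M.: Super curves, their Jacobians, and super KP equations. Duke Math. J. 98 (1999) 1.

4. Heluani, R.: SUSY vertex algebras and supercurves. Commun. Math. Phys. 275 (2007) 607.

5. Barron, K.: On uniformization of $N=2$ superconformal and $N=1$ superanalytic DeWitt super-Riemann surfaces. arXiv:0807.2826.

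6. Ramos Castillo, R.J.: On super curves and supervolumes. arXiv:2402.07815.

7. Drinfeld, V.G., Simpson, C.: $B$-structures on $G$-bundles and local triviality. Math. Res. Lett. 2 (1995) 823.

8. Cheong, D., Choe, I., Hitching, G.H.: Isotropic Quot schemes of orthogonal bundles over a curve. arXiv:2006.09528.

9. Kac, V.G., van de Leur, J.W.: On classification of superconformal algebras. In: Strings '88, World Scientific (1989) 77.

10. Vaintrob, A.Yu.: Deformation of complex superspaces and coherent sheaves on them. J. Soviet Math. 51 (1990) 2140.

11. Bunegina, V.A., Onishchik, A.L.: Homogeneous supermanifolds associated with the complex projective line. J. Math. Sci. 82 (1996) 3503.

12. Witten, E.: Notes on supermanifolds and integration. arXiv:1209.2199.

\end{document}
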